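\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\I}{Id}
\DeclareMathOperator{\V}{var}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\QQ}{\mathcal{Q}}

\begin{document}

\title{Minimal varieties with a Hopf action or an involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\VV$ be a variety of associative PI-algebras with additional structure over an algebraically closed field of characteristic zero. It is called minimal if all its proper subvarieties have smaller PI-exponent. The known classifications of minimal varieties with a grading or an involution assume finite basic rank and, for gradings, an abelian group.

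We remove both assumptions. We classify the minimal varieties of $H$-module algebras for every finite dimensional semisimple Hopf algebra $H$, which covers gradings and actions of arbitrary finite groups, and the minimal varieties of algebras with involution. As an application, a finite group $G$ has finitely many minimal $G$-graded varieties of each exponent if and only if it is abelian.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an associative PI-algebra over a field $F$ of characteristic zero. Its $n$th codimension $c_n(A)$ is the dimension of the space of multilinear polynomials in $n$ variables modulo the identities of $A$. Giambruno and Zaicev proved that $\exp(A)=\lim_{n\to\infty}\sqrt[n]{c_n(A)}$ exists and is an integer (see \cite{GZbook}). This number depends only on the variety generated by $A$. A variety of exponent $d\geq 2$ is called \emph{minimal} if every proper subvariety has exponent less than $d$.

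The same authors determined the minimal varieties. They first treated finite basic rank, that is, varieties generated by a finitely generated algebra \cite{GZadv}, and then the general case \cite{GZtams}. As Drensky had conjectured, the ideals of identities of minimal varieties are products of verbally prime $T$-ideals. In particular there are finitely many minimal varieties of each exponent.

The exponent also exists and is an integer for PI-algebras with a grading by a finite group \cite{AG}, with an action of a finite dimensional semisimple Hopf algebra \cite{Karasik}, or with an involution \cite{GPV}. This leads to the following problem, special cases of which have been studied since \cite{GZtams} (see the survey \cite{DSsurvey}).

\begin{problem}\label{problem}
Classify the minimal varieties of PI-algebras graded by a finite group, more generally with an action of a semisimple Hopf algebra, and those of PI-algebras with involution.
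\end{problem}

The solutions known to us all concern finite basic rank. Under that assumption, involutions were treated by Di Vincenzo and La Scala \cite{DL} and by Di Vincenzo and Spinelli \cite{DSinv}. Di Vincenzo, da Silva and Spinelli settled gradings by a group of prime order \cite{DSS} and the related case of superalgebras with graded involution \cite{DSS2}. The most general result for gradings, due to Argenti and Di Vincenzo \cite{AD}, covers finite abelian groups. For a first step towards the analogous problem for derivations, see \cite{LR}.

Here we solve Problem \ref{problem} over an algebraically closed field, with no restriction on the basic rank, the finite group or the semisimple Hopf algebra. For Hopf actions, Theorem \ref{main} gives a complete and irredundant list of generators. They are Grassmann envelopes of block triangular superalgebras, built from simple diagonal blocks, irreducible bimodules joining consecutive blocks, and a quotient of the tensor product of these bimodules. For involutions, Theorem \ref{involution} gives the ideals of identities explicitly.

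The answer differs from the ordinary one. The minimal varieties of a fixed exponent are parametrized by finitely many projective spaces (Corollary \ref{projective}). For gradings by $G$, all these spaces are points exactly when $G$ is abelian (Theorem \ref{gradings}). Moreover, the ideal of a minimal variety is the product of the ideals of its diagonal blocks exactly when no other minimal variety has the same sequence of blocks (Theorem \ref{factorization}).

Our starting point is Rizzo's proof that derivations do not change the exponent of a finite dimensional algebra \cite{Rizzo}. Her idea is that a derivation is inner on the semisimple part, and that its effect on a product $b_1a_1b_2\cdots a_{m-1}b_m$, with the $b_i$ in simple components, can be moved into the connecting factors $a_i$ \cite[Lemmas 3.1 and 3.3]{Rizzo}. In a Grassmann envelope the nilpotent scalars perturb the simple components in the way that derivations do. We absorb these perturbations into the connecting factors (Lemmas \ref{separable} and \ref{absorption}), and this is what allows infinite basic rank. The choice of irreducible bimodules in Proposition \ref{extraction} plays the role of the common eigenvector in \cite[Lemma 5.2]{Rizzo}, and follows the construction of minimal superalgebras in \cite{GZtams}.

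We also use the classical fact that a generic algebra becomes a form of the given simple algebra after central localization; see \cite{AKgeneric} for gradings. Proposition \ref{blocks} is related to the theorem of Aljadeff and Karasik that identities determine a minimal semisimple part \cite{AKsemisimple}.

\section{Preliminaries}

From now on $F$ is algebraically closed of characteristic zero, $\otimes=\otimes_F$, and algebras are associative but not necessarily unital. We fix one of two structures: the action of a finite dimensional semisimple Hopf algebra $H$, so that $h(ab)=(h_{(1)}a)(h_{(2)}b)$, or an $F$-linear involution $*$. The elements of $H$, respectively $*$, are called the \emph{operators}. A grading by a finite group $G$ is the case $H=(FG)^*$. Unless we call them ordinary, algebras, homomorphisms, ideals and identities refer to the fixed structure.

The free algebra $\FF$ on a countable set $X$ is the non-unital tensor algebra of $V=H\otimes FX$, respectively of $V=FX\oplus FX^*$. We write $\I(A)\subseteq\FF$ for the $T$-ideal of identities of $A$, $\V(A)$ for the variety it generates, and $\exp(A)$ for the exponent of the codimensions of $\I(A)$. Every variety is assumed to satisfy a non-trivial ordinary identity. We put $A^+=A\oplus F\cdot1$.

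A \emph{superalgebra} is a $\mathbb{Z}_2$-graded algebra $A=A^{(0)}\oplus A^{(1)}$ with a parity preserving action of $H$, respectively with a superinvolution, for which $(ab)^*=(-1)^{|a||b|}b^*a^*$. Its homomorphisms, subalgebras and ideals respect both the parity and the operators. It is \emph{simple} if it is finite dimensional, $A^2\neq0$ and it has no proper non-zero ideals. A \emph{graded identity} of $A$ is an element of a free superalgebra, on even and odd variables, that is killed by every homomorphism to $A$.

Tensor products of superalgebras obey the usual sign rule, and we put
$$L_a(x)=ax,\qquad R_a(x)=(-1)^{|a||x|}xa.$$
If $C$ is an ordinary unital supercommutative superalgebra, then $A\otimes C$ is a superalgebra, with the operators acting on $A$. Let $E$ be the infinite dimensional Grassmann algebra. For a graded space $M$ we write $E(M)=(M\otimes E)^{(0)}$. Then $E(A)$ is an algebra, the \emph{Grassmann envelope} of $A$. Since $\sqrt{-1}\in F$, the other sign conventions in use give the same class of envelopes. A generator of $E$ is \emph{new} if it does not occur in the elements at hand.

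We write $A'\preceq A$ if $E(A')\in\V(E(A))$. The following reformulation is standard.

\begin{lemma}\label{preceq}
We have $A'\preceq A$ if and only if every graded identity of $A\otimes E$ is a graded identity of $A'$.
\end{lemma}
\begin{proof}
It suffices to consider multilinear polynomials. Given a multilinear graded polynomial $f$, multiply each monomial by the sign of the permutation of its odd variables and forget the parities. Call the result $\tilde f\in\FF$. Evaluation on pure tensors shows that $\tilde f\in\I(E(A'))$ if and only if, for every assignment of parities, the corresponding $f$ vanishes on $A'$. Multiplying the values of the odd variables by new generators shows that, for any one assignment, $f$ vanishes on $A\otimes E$ if and only if $\tilde f\in\I(E(A))$.
\end{proof}

We need the invariant Wedderburn--Malcev theorem. For Hopf actions it is obtained by applying \cite{LMS,SV} to $H\otimes(F\mathbb{Z}_2)^*$, as in \cite{Karasik}. For superinvolutions see \cite{GIL}.

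\begin{theorem}\label{WM}
Let $A$ be a finite dimensional superalgebra over a field containing $F$. Its Jacobson radical $J$ is an ideal, and $A=B\oplus J$ for a subalgebra $B$. Moreover, $B$ is a direct sum of simple superalgebras, whose units are even and invariant under the operators.
\end{theorem}

\begin{remark}\label{rigid}
We shall use two consequences.

1) Let $N$ be a nilpotent ideal of a superalgebra $A$ over a field containing $F$, with $A/N$ finite dimensional and semisimple. Then $N$ has a complementary subalgebra. Indeed, homogeneous preimages of a basis of $A/N$ generate a finite dimensional subalgebra, to which Theorem \ref{WM} applies.

2) Over an algebraically closed field, the superalgebra structures on a graded space of dimension $(d_0,d_1)$ form an affine algebraic set, on which $GL_{d_0}\times GL_{d_1}$ acts. By Theorem \ref{WM}, every first order deformation of a semisimple structure is trivial. So the tangent space at such a point equals the tangent space of its orbit, and \emph{the orbit is open}. In particular, there are finitely many simple superalgebras of each dimension.
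\end{remark}

The next theorem is proved in \cite{Karasik} for Hopf actions (for gradings, earlier in \cite{AB,AG}), and in \cite{AGK,GPV} for involutions.

\begin{theorem}\label{exp}
Every variety is generated by $E(A)$ for some finite dimensional superalgebra $A$. If $A=B_1\oplus\cdots\oplus B_k\oplus J$ with the $B_i$ simple, then $\exp(E(A))$ is the maximum of $\dim(B_{i_1}\oplus\cdots\oplus B_{i_r})$ over all distinct $i_1,\dots,i_r$ such that $B_{i_1}JB_{i_2}\cdots JB_{i_r}\neq0$.
\end{theorem}

In these references $A$ is finite dimensional over an extension of $F$, which we may take to be algebraically closed. No extension is needed here. The $F$-points are dense in the set of superalgebra structures, so the semisimple part of $A$ has an $F$-form by Remark \ref{rigid}. This form and a homogeneous basis of $J$ generate a finite dimensional $F$-superalgebra with the same multilinear graded identities as $A$.

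\section{Finite dimensional superalgebras and their simple components}

In this section we show, for both structures, that passing to a subvariety of full exponent preserves the simple components and their order.

\begin{lemma}\label{density}
If $B$ is a simple superalgebra, then $\End_F(B)$ is generated by the operators and the maps $L_a$, $R_a$, $a\in B$.
\end{lemma}
\begin{proof}
The graded space $B$ is irreducible under these maps. By the graded density theorem, it suffices to show that no odd bijection $\zeta$ supercommutes with them. Put $z=\zeta(1)$. Then $\zeta(a)=za=(-1)^{|a|}az$ for homogeneous $a$. Hence $z^2=0$ and $\zeta^2=0$.
\end{proof}

For the rest of the section, let $A=B\oplus J$ and $A'=B'\oplus J'$ be finite dimensional superalgebras, with simple components $B_1,\dots,B_k$ and $B'_1,\dots,B'_m$. Let $e_i$ be the unit of $B'_i$. We assume that
\begin{equation}\label{hyp}
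A'\preceq A\qquad\text{and}\qquad B'_1J'B'_2\cdots J'B'_m\neq0 .
\end{equation}
Let $I\subseteq B^{\otimes m}$ be the sum of those $B_{i_1}\otimes\cdots\otimes B_{i_m}$ for which $B_{i_1}A^+B_{i_2}\cdots A^+B_{i_m}=0$. Let $W$ be a free superalgebra on finitely many variables. Homomorphisms from $W$ are applied to tensors factor by factor.

\begin{lemma}\label{transfer}
Let $\tau\in W^{\otimes(n+m)}$ satisfy $\varphi(\tau)\in B^{\otimes n}\otimes I$ for all homomorphisms $\varphi\colon W\to B$. Then, for every homomorphism $\psi\colon W\to B'$, the component of $\psi(\tau)$ in $(B')^{\otimes n}\otimes B'_1\otimes\cdots\otimes B'_m$ is zero.
\end{lemma}
\begin{proof}
Suppose not. Then there are homogeneous functionals $\beta_1,\dots,\beta_{n+m}$ on $B'$, with $\beta_s$ supported on one component $B'_{i(s)}$ and $i(n+j)=j$, whose ordinary tensor product takes a value $\lambda\neq0$ on $\psi(\tau)$. By Lemma \ref{density}, the map $b\mapsto\beta_s(b)e_{i(s)}$ of $B'$ is a combination of products of operators and of multiplications by homogeneous elements of $B'$. Replace these elements by auxiliary variables, and call the resulting expression $p_s$.

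Write $\tau=\sum w_1\otimes\cdots\otimes w_{n+m}$ and take $N$ independent copies of this sum, with $N$ to be chosen. Multiply the $N(n+m)$ polynomials $p_s(w_s)$ in a fixed order in which $i(s)$ is non-decreasing, and insert a further variable $y_i$ where $i(s)$ passes from $i$ to $i+1$. Summing over all the copies gives a graded polynomial $f$. By \eqref{hyp} there are homogeneous $j_i\in J'$ with $e_1j_1e_2\cdots j_{m-1}e_m\neq0$. We give $y_i$ the parity of $j_i$. Then $f$ takes on $A'$ the non-zero value $\lambda^Ne_1j_1\cdots j_{m-1}e_m$.

Now evaluate $f$ in $A\otimes E$. The components in $B\otimes E^{(0)}$ of the values of the generators of $W$ define a homomorphism $\varphi\colon W\to B\otimes E^{(0)}$. Their components in $B\otimes E^{(1)}$ involve odd coefficients $\xi_1,\dots,\xi_r$, where $r$ depends only on $W$ and $B$. On $W$ the evaluation agrees with $\varphi$ modulo the ideal
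$$\mathfrak{N}=J\otimes E+A\otimes(\xi_1E+\cdots+\xi_rE).$$
As $\xi_l^2=0$, we can choose $N$, independently of the evaluation, so that $\mathfrak{N}^N=0$.

The hypothesis on $\tau$ is a system of polynomial identities in the coordinates of $\varphi$, so it remains true over $E^{(0)}$. Hence, with tensor products taken over $E^{(0)}$, each copy of $\tau$ evaluates to an element of $B^{\otimes n}\otimes I\otimes E^{(0)}$ plus tensors having a factor in $\mathfrak{N}$. Expand the value of $f$ accordingly. Each $p_s$ preserves $\mathfrak{N}$ and maps $B_i\otimes E$ into $A^+B_iA^+\otimes E$. So a term in which some copy contributes its first summand vanishes, by the definition of $I$. The remaining terms lie in $\mathfrak{N}^N=0$. Thus $f$ is a graded identity of $A\otimes E$, contradicting Lemma \ref{preceq}.
\end{proof}

\begin{proposition}\label{blocks}
Assume \eqref{hyp} and $\dim B'\geq\dim B$. Then there is an isomorphism $\alpha\colon B'\to B$ such that $\alpha(B'_1)J\alpha(B'_2)\cdots J\alpha(B'_m)\neq0$.
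\end{proposition}
\begin{proof}
Choose $W$ and a surjection $\psi\colon W\to B'$. Let $\mathcal{X}$ be the affine space of homomorphisms $W\to B$. Tensoring with preimages of $e_1,\dots,e_m$ and applying Lemma \ref{transfer}, we get
\begin{equation}\label{tensor}
\text{if $\tau\in W^{\otimes n}$ and $\varphi(\tau)=0$ for all $\varphi\in\mathcal{X}$, then $\psi(\tau)=0$.}
\end{equation}
For a tuple $\mathbf{w}$ in $W$, let $\omega(\mathbf{w})$ be the ordinary alternation of the tensor product of its entries. Applying \eqref{tensor} to such tensors, with entries of one parity, shows that $\dim (B')^{(\epsilon)}\leq\dim B^{(\epsilon)}$ for $\epsilon=0,1$. Both inequalities are therefore equalities.

Put $d=\dim B$ and fix homogeneous bases of $B$ and $B'$. For a $d$-tuple $\mathbf{w}$, let $\Delta_{\mathbf{w}}(\varphi)$ be the determinant of $\varphi(\mathbf{w})$, and define $\Delta_{\mathbf{w}}(\psi)$ likewise. Then $\varphi(\omega(\mathbf{w}))=\Delta_{\mathbf{w}}(\varphi)\,\omega_0$ for a fixed non-zero $\omega_0\in B^{\otimes d}$. By \eqref{tensor}, every homogeneous polynomial relation among the functions $\Delta_{\mathbf{w}}$ on $\mathcal{X}$ also holds among the numbers $\Delta_{\mathbf{w}}(\psi)$.

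Fix a homogeneous tuple $\mathbf{w}=(w_1,\dots,w_d)$ such that $\psi(\mathbf{w})$ is a basis. Then $\Delta_{\mathbf{w}}\neq0$ on a dense open set $\mathcal{X}_0\subseteq\mathcal{X}$. By Cramer's rule, the structure constants of the product and of the operators in the basis $\varphi(\mathbf{w})$, $\varphi\in\mathcal{X}_0$, are certain ratios $\Delta_{\mathbf{w}'}(\varphi)/\Delta_{\mathbf{w}}(\varphi)$. The same ratios at $\psi$ are structure constants of $B'$. By homogenizing, we see that every polynomial vanishing on the orbit of $B$ vanishes at $B'$. So $B'$ lies in the closure of that orbit. The orbit of $B'$ is open by Remark \ref{rigid}, whence $B'\cong B$.

Identify $B'$ with $B$, and let $\varepsilon$ be the sum of the distinct tensors $\alpha(e_1)\otimes\cdots\otimes\alpha(e_m)$, $\alpha\in\Aut(B)$. If the conclusion fails, then $\varepsilon\in I$. Two bases $\varphi(\mathbf{w})$ with the same structure constants differ by an automorphism, and automorphisms fix $\varepsilon$. Hence the coordinates of $\varepsilon$ with respect to $\varphi(\mathbf{w})$ are regular functions on $\mathcal{X}_0$ that are constant on the fibres of the map given by the structure constants. In characteristic zero they are therefore rational functions of the structure constants. Clearing denominators, we obtain
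$$q(\varphi)\,\varepsilon=\sum_{\mathbf{j}}q_{\mathbf{j}}(\varphi)\,\varphi(w_{j_1})\otimes\cdots\otimes\varphi(w_{j_m})\qquad(\varphi\in\mathcal{X}),$$
where $q$ and the $q_{\mathbf{j}}$ are homogeneous polynomials of one degree $r$ in the $\Delta_{\mathbf{w}'}$, and $q$ is not identically zero on $\mathcal{X}$.

Replace each product of determinants by the corresponding tensor product of the $\omega(\mathbf{w}')$. This gives $\tau\in W^{\otimes(dr+m)}$ with $\varphi(\tau)=q(\varphi)\,\omega_0^{\otimes r}\otimes\varepsilon$ for all $\varphi\in\mathcal{X}$. Any homomorphism $W\to B'=B$ at which $q\neq0$ now contradicts Lemma \ref{transfer}.
\end{proof}

\section{On simple superalgebras with a Hopf action}

In this section and the next one the structure is an action of $H$. Let $B$ and $B'$ be simple superalgebras. A \emph{$(B,B')$-bimodule} will mean a finite dimensional unital graded bimodule with a parity preserving action of $H$ such that $h(avb)=(h_{(1)}a)(h_{(2)}v)(h_{(3)}b)$.

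Let $B^H$ be the subalgebra of invariants. Let $\mathcal{M}(B)\subseteq\End_F(B)$ be the span of the maps $L_aR_b$ with $a,b\in B^H$, and put
$$\EE(B)=\sum_{\alpha\in\Aut(B)}\mathcal{M}(B)\alpha .$$
For a graded subspace $\mathcal{S}\subseteq\End_F(B)$ and a supercommutative $C$, we denote by $C\mathcal{S}$ the span of the maps $B\to B\otimes C$, $b\mapsto c\,\zeta(b)$, with $c\in C$ and $\zeta\in\mathcal{S}$.

\begin{lemma}\label{separable}
\
\begin{itemize}
\item[1)] Every $(B,B')$-bimodule is completely reducible, and there are finitely many irreducible ones.
\item[2)] Every unital homomorphism $\gamma\colon B\to B\otimes C$ belongs to $C\EE(B)$.
\item[3)] The conjugations by even units of $B^H$ form a subgroup of finite index in $\Aut(B)$.
\end{itemize}
\end{lemma}
\begin{proof}
The antipode $S$ of $H$ is an involution \cite{LaRa}. As $L_{ha}=h_{(1)}L_aS(h_{(2)})$, the even non-degenerate form $(a,b)\mapsto\operatorname{tr}L_{ab}$ is $H$-invariant. Its dual tensor $\sum a_k\otimes b_k$ is therefore even and $H$-invariant. As for any semisimple algebra,
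$$\sum aa_k\otimes b_k=\sum a_k\otimes b_ka\quad(a\in B),\qquad\sum a_kb_k=1 .$$
Let $\sum a'_l\otimes b'_l$ be the corresponding tensor for $B'$.

1) Since $H$ is semisimple, the bimodule $B\otimes N\otimes B'$ is projective for every graded $H$-module $N$. For a bimodule $M$, the map $v\mapsto\sum a_k\otimes b_kva'_l\otimes b'_l$ splits the multiplication $B\otimes M\otimes B'\to M$. So all bimodules are projective. An irreducible one is a quotient of $B\otimes H\otimes B'$, with $H$ placed in even or odd degree.

2) We may assume that $C$ is finitely generated, and then, by Krull's intersection theorem, that it is finite dimensional and local. The reduction of $\gamma$ modulo the maximal ideal is an automorphism $\alpha$. The element $u=\sum\gamma(a_k)\alpha(b_k)$ is even, invariant and congruent to $1$, and $\gamma(b)u=u\alpha(b)$. Thus $\gamma(b)=u\alpha(b)u^{-1}$ with $u^{\pm1}\in(B^H\otimes C)^{(0)}$.

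3) The even invariant $u_\alpha=\sum\alpha(a_k)b_k$ satisfies $\alpha(b)u_\alpha=u_\alpha b$, and it is invertible for $\alpha$ in a Zariski neighbourhood of the identity. Hence the subgroup is open in the algebraic group $\Aut(B)$.
\end{proof}

We now adapt the absorption argument of \cite{Rizzo}. Let $B_1,\dots,B_m$ be simple, $m\geq2$, and let $M_i$ be a $(B_i,B_{i+1})$-bimodule. Put
$$M=M_1\otimes_{B_2}\cdots\otimes_{B_{m-1}}M_{m-1},\qquad U=B_1\otimes H\otimes B_2\otimes\cdots\otimes H\otimes B_m .$$
Given $\nu=\sum b_1\otimes h_1\otimes\cdots\otimes h_{m-1}\otimes b_m\in U$, even linear maps $\gamma_i\colon B_i\to B_i\otimes E$ and elements $v_i\in E(M_i)$, we write
$$\nu(\gamma;v)=\sum\gamma_1(b_1)(h_1v_1)\gamma_2(b_2)\cdots(h_{m-1}v_{m-1})\gamma_m(b_m)\in M\otimes E .$$

\begin{lemma}\label{absorption}
Let $K$ be a subbimodule of $M$, $\nu\in U$ and $\alpha_i\in\Aut(B_i)$. Suppose that $\nu(\alpha;v)\in K\otimes E$ for all $v$. Then $\nu(\gamma;v)\in K\otimes E$ for all $v$ and all even $\gamma_i\in E\mathcal{M}(B_i)\alpha_i$.
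\end{lemma}
\begin{proof}
By multilinearity we may take $\gamma_i=c\,L_aR_{a'}\alpha_i$, with $c\in E$ and $a,a'\in B_i^H$ homogeneous. Multiplying $\gamma_i$ by a product $\eta\eta'$ of two new generators does not affect the conclusion. After this, $\gamma_i(b)=u_i\alpha_i(b)u'_i$ with $u_i,u'_i\in E(B_i^H)$. Namely, $(u_i,u'_i)=(\eta\eta'ca,a')$ if $a'$ is even, and $(u_i,u'_i)=(-\eta ca,\eta'a')$ if $a'$ is odd. Invariance gives $u'_i(hv_i)u_{i+1}=h(u'_iv_iu_{i+1})$. So, with $v'_i=u'_iv_iu_{i+1}$, we have $\nu(\gamma;v)=u_1\nu(\alpha;v')u'_m\in K\otimes E$.
\end{proof}

The next lemma replaces the elements of $B$ by polynomials, at the cost of perturbations of exactly the kind that can be absorbed. We use Razmyslov's theorem that the Grassmann envelope of a full matrix superalgebra has a multilinear central polynomial which is not an identity \cite{Raz}.

\begin{lemma}\label{interpolation}
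Let $B$ be simple. There are a free superalgebra $W$, an even linear map $\theta\colon B\to W$ and a homomorphism $\psi\colon W\to B$ such that $\psi\theta=\mathrm{id}_B$ and $\varphi\theta\in E\EE(B)$ for every homomorphism $\varphi\colon W\to B\otimes E$.
\end{lemma}
\begin{proof}
Let $b_1,\dots,b_n$ be a homogeneous basis of $B$, and let $W$ be free on $x_1,\dots,x_n$ with $|x_j|=|b_j|$. Let $\OO$ be the free supercommutative algebra on elements $t_{jk}$ of parity $|b_j|+|b_k|$. Define $\rho\colon W\to B\otimes\OO$ by $\rho(x_j)=r_j=\sum_kb_k\otimes t_{jk}$, and put $\GG=\rho(W)$. Every $\varphi$ is a specialization of $\rho$. Let $p_0\colon\OO\to F$ be the point $t_{jk}\mapsto\delta_{jk}$.

Put $\ZZ=\{z\in\OO\mid z\GG\subseteq\GG\}$. Inverting the even non-nilpotent elements of $\ZZ$ and of $\OO$, which are not zero divisors, gives local rings $\widehat{\ZZ}\subseteq\QQ$ with nilpotent maximal ideals. The residue field $Q$ of $\QQ$ is the field of rational functions in the even $t_{jk}$. A bar denotes reduction to $Q$. The $r_j$ form a $\QQ$-basis of $B\otimes\QQ$. We claim that
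\begin{equation}\label{free}
\GG\widehat{\ZZ}=r_1\widehat{\ZZ}\oplus\cdots\oplus r_n\widehat{\ZZ}.
\end{equation}

Let $\mathcal{S}\subseteq\End_F(B)\otimes\OO$ be the algebra generated by $H$ and the maps $L_r,R_r$ with $r\in\GG$. It preserves $\GG$, and $p_0(\mathcal{S})=\End_F(B)$ by Lemma \ref{density}. Let $c$ be Razmyslov's polynomial for $E(\End_F(B))$, read with the sign rule. It is non-zero on $\End_F(B)$, and its values on $\End_F(B)\otimes\OO$ are scalars from $\OO$. Choose homogeneous $s_2,\dots,s_l\in\mathcal{S}$ such that $c(-,s_2,\dots,s_l)$ is non-zero at $p_0$. For homogeneous $s,s'\in\mathcal{S}$, the formula
$$r\longmapsto c(sL_rs',s_2,\dots,s_l),$$
again with the sign rule, defines a right $\OO$-linear map $B\otimes\OO\to\OO$ that sends $\GG$ into $\ZZ$.

Since $\End_F(B)$ is simple and $b\mapsto L_b$ is injective, the specializations of these maps at $p_0$ span the dual space of $B$. Take linear combinations $\lambda_1,\dots,\lambda_n$ that specialize to the dual basis. The matrix $(\lambda_i(r_j))$ has entries in $\ZZ$ and is the identity at $p_0$, so it is invertible over $\widehat{\ZZ}$. If $r=\sum r_j\kappa_j\in\GG$ with $\kappa_j\in\QQ$, the equations $\lambda_i(r)=\sum_j\lambda_i(r_j)\kappa_j$ give $\kappa_j\in\widehat{\ZZ}$. This proves \eqref{free}.

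Let $Z\supseteq F$ be a coefficient field of the even part of $\widehat{\ZZ}$. It exists by Cohen's theorem, and reduction embeds it in $Q$. By \eqref{free}, the reduction of $\GG\widehat{\ZZ}$ is a $Z$-form of $B\otimes Q$. By Remark \ref{rigid} it lifts to a $Z$-subalgebra $D\subseteq\GG\widehat{\ZZ}$. The unit of $D$ is an idempotent reducing to $1$, so it equals $1$. The inverse of the isomorphism $D\otimes_ZQ\to B\otimes Q$, $x\otimes\kappa\mapsto\bar x\kappa$, restricts to a unital homomorphism
$$\gamma\colon B\longrightarrow D\otimes_ZQ\subseteq B\otimes(\QQ\otimes_ZQ).$$
Write $\gamma=\sum_s\theta_s\otimes\kappa_s$, with $\theta_s\colon B\to D$ even and linear and the $\kappa_s\in Q$ linearly independent over $Z$. Then $\sum\kappa_s\bar\theta_s=\mathrm{id}_B$. Lemma \ref{separable}, 2) and the independence of the $\kappa_s$ give $\theta_s\in\QQ\EE(B)$.

Choose an even non-nilpotent $z\in\ZZ$ with $z\theta_s(B)\subseteq\GG$ for all $s$, and a point $p\colon\OO\to F$ at which all the rational functions $\kappa_s/\bar z$ are defined. The map $\sum_s(\kappa_s/\bar z)(p)\,z\theta_s\colon B\to\GG$ lies in $\OO\EE(B)$ and specializes to the identity at $p$. Let $\theta$ be an even linear lift of it to $W$, and let $\psi$ be the specialization of $\rho$ at $p$.
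\end{proof}

\section{Minimal varieties of $H$-module algebras}

We first describe the generators. A \emph{chain} is a sequence $\cc=(B_1,M_1,B_2,\dots,M_{m-1},B_m)$, $m\geq1$, of simple superalgebras $B_i$ and irreducible $(B_i,B_{i+1})$-bimodules $M_i$. Its \emph{type} is $(B_1,\dots,B_m)$, and $d(\cc)=\sum\dim B_i$. It defines a block triangular superalgebra
$$T(\cc)=\bigoplus_{i\leq j}T_{ij},\qquad T_{ii}=B_i,\qquad T_{ij}=M_i\otimes_{B_{i+1}}\cdots\otimes_{B_{j-1}}M_{j-1}\quad(i<j).$$
The corner $T_{1m}$ is non-zero, because non-zero bimodules are faithful on each side and the $B_i$ are semisimple.

Every ideal of $T(\cc)$ is the sum of its intersections with the $T_{ij}$. So for each proper subbimodule $K$ of $T_{1m}$ there is a largest ideal $\widetilde K$ with $\widetilde K\cap T_{1m}=K$. We put
$$UT(\cc,K)=T(\cc)/\widetilde K,\qquad\VV(\cc,K)=\V\big(E(UT(\cc,K))\big).$$
The ideal $\widetilde K$ meets each $B_i$ and each $M_i$ trivially, since otherwise it would contain $T_{1m}$. By Theorem \ref{exp}, the variety $\VV(\cc,K)$ has exponent $d(\cc)$.

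An \emph{equivalence} $g\colon\cc\to\cc'$ between chains of the same length consists of isomorphisms $\alpha_i\colon B_i\to B'_i$ and $H$-linear bijections $\phi_i\colon M_i\to M'_i$, each even or odd, such that
\begin{equation}\label{semilinear}
\phi_i(avb)=(-1)^{|\phi_i||a|}\alpha_i(a)\phi_i(v)\alpha_{i+1}(b).
\end{equation}
It induces a bijection $\hat g=\phi_1\otimes\cdots\otimes\phi_{m-1}\colon T_{1m}\to T'_{1m}$, formed with the sign rule; for $m=1$ we set $\hat g=\alpha_1$. The pairs $(\cc,K)$ and $(\cc',\hat gK)$ are called \emph{equivalent}. We say that $K$ is \emph{stable} if it is a proper subbimodule of $T_{1m}$ and $\hat gK=K$ for all equivalences $g\colon\cc\to\cc$.

\begin{lemma}\label{equivalent}
Equivalent pairs define the same variety.
\end{lemma}
\begin{proof}
Let $\xi_i=1$ if $\phi_i$ is even, and let $\xi_i$ be the $i$th generator of $E$ otherwise. The maps $\alpha_i$ and $v\mapsto\xi_i\phi_i(v)$ define a homomorphism $T(\cc)\to UT(\cc',\hat gK)\otimes E$. On $T_{1m}$ it is induced by $\pm\xi_1\cdots\xi_{m-1}\hat g$, so its kernel lies in $\widetilde K$. By Lemma \ref{preceq}, $UT(\cc,K)\preceq UT(\cc',\hat gK)$. The situation is symmetric.
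\end{proof}

\begin{proposition}\label{extraction}
Every variety of exponent $d\geq2$ contains some $\VV(\cc,K)$ with $d(\cc)=d$ and $K$ maximal among the stable subbimodules.
\end{proposition}
\begin{proof}
By Theorem \ref{exp} the variety is $\V(E(A))$, where $A$ has distinct simple components $B_1,\dots,B_m$ of total dimension $d$ with $B_1JB_2\cdots JB_m\neq0$. The bimodules $B_iJB_{i+1}$ are completely reducible, so they contain irreducible subbimodules $M_i$ with $M_1\cdots M_{m-1}\neq0$. This gives a chain $\cc$ and a homomorphism $T(\cc)\to A$ whose kernel meets $T_{1m}$ in a proper subbimodule $K_0$. Hence $UT(\cc,K_0)\preceq A$.

The intersection $K_1$ of the $\hat gK_0$, over all $g\colon\cc\to\cc$, is stable, and $UT(\cc,K_1)$ embeds in a finite product of superalgebras $UT(\cc,\hat gK_0)$. By Lemma \ref{equivalent}, $UT(\cc,K_1)\preceq A$. Finally, take a maximal stable $K\supseteq K_1$. Then $UT(\cc,K)$ is a quotient of $UT(\cc,K_1)$.
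\end{proof}

\begin{proposition}\label{comparison}
Suppose that $\VV(\cc',K')\subseteq\VV(\cc,K)$, that $d(\cc')=d(\cc)$ and that $K$ is stable. Then there is an equivalence $g\colon\cc'\to\cc$ with $\hat g^{-1}K\subseteq K'$.
\end{proposition}
\begin{proof}
In $UT(\cc,K)$ only one ordering of all the simple components gives a non-zero product. By Proposition \ref{blocks} we may therefore assume that both chains have type $(B_1,\dots,B_m)$. If $m=1$ we are done, so let $m\geq2$. Reversing the parity of some $M'_i$, which is an equivalence, we may also assume that each $M'_i$ contains an even element $v'_i\neq0$.

Let $U_i=B_i\otimes H\otimes B_{i+1}$, so that $U=U_1\otimes_{B_2}\cdots\otimes_{B_{m-1}}U_{m-1}$. The bimodule maps $\pi_i\colon U_i\to M'_i$, $a\otimes h\otimes b\mapsto a(hv'_i)b$, are surjective and induce $\pi\colon U\to T'_{1m}$. Put
$$\mathcal{N}=\{\nu\in U\mid\nu(\alpha;v)\in K\otimes E\text{ for all }\alpha_i\in\Aut(B_i),\ v_i\in E(M_i)\}.$$
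We shall turn the elements of $\mathcal{N}$ into identities, and so prove that
\begin{equation}\label{inclusion}
\pi(\mathcal{N})\subseteq K'.
\end{equation}

Consider the subalgebra $D_i=B_i\oplus M'_i\oplus B_{i+1}$ of $UT(\cc',K')$. The values in $D_i$ of the graded identities of $(B_i\oplus B_{i+1})\otimes E$ form an ideal contained in $M'_i$. This ideal is non-zero by Lemma \ref{preceq}, because $E(D_i)$ has larger exponent than $E(B_i\oplus B_{i+1})$. Hence it equals $M'_i$. Choose an even graded identity $q_i$ of $(B_i\oplus B_{i+1})\otimes E$ that takes the value $v'_i$ in $D_i$.

Let $\theta_i$ and $\psi_i$ be given by Lemma \ref{interpolation} for $B_i$. We use disjoint sets of variables for all the $\theta_i$ and $q_i$. For $\nu=\sum b_1\otimes h_1\otimes\cdots\otimes b_m\in\mathcal{N}$, put
$$f_\nu=\sum\theta_1(b_1)(h_1q_1)\theta_2(b_2)\cdots(h_{m-1}q_{m-1})\theta_m(b_m).$$

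Let $\varphi$ be an evaluation in $T(\cc)\otimes E$, and expand $\varphi(f_\nu)$ in block entries. A non-zero term involves entries $(k_i,l_i)$ of the $\varphi(h_iq_i)$ with
$$1\leq k_1\leq l_1\leq k_2\leq\cdots\leq l_{m-1}\leq m,\qquad(k_i,l_i)\neq(i,i),\ (i+1,i+1).$$
Ascending induction gives $k_i\geq i$ and $l_i\geq i+1$. Descending induction gives $l_i\leq i+1$ and $k_i\leq i$. Thus $(k_i,l_i)=(i,i+1)$, and $\varphi(f_\nu)=\nu(\gamma;v)$, where $v_i$ is the $(i,i+1)$ entry of $\varphi(q_i)$ and $\gamma_i$ is the $(i,i)$ entry of $\varphi\theta_i$. By Lemma \ref{interpolation}, $\gamma_i\in E\EE(B_i)$. Lemma \ref{absorption} and multilinearity give $\varphi(f_\nu)\in K\otimes E$.

So $f_\nu$ is a graded identity of $UT(\cc,K)\otimes E$, and hence of $UT(\cc',K')$. In the latter, evaluate $\theta_i$ by $\psi_i$ and $q_i$ at $v'_i$. The result is the class of $\pi(\nu)$, and \eqref{inclusion} follows.

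By Lemma \ref{separable}, each $\pi_i$ has a bimodule section $\sigma_i$. These induce $\sigma\colon T'_{1m}\to U$ with $\pi\sigma=\mathrm{id}$. Let $\alpha_i\in\Aut(B_i)$ and $v_i=\xi_iw_i$, where $w_i\in M_i$ and $\xi_i\in E$ have the same parity. Let $\phi_i\colon M'_i\to M_i$ be $\sigma_i$ followed by
$$a\otimes h\otimes b\longmapsto(-1)^{|w_i||a|}\alpha_i(a)(hw_i)\alpha_{i+1}(b).$$
It is homogeneous, $H$-linear and satisfies \eqref{semilinear}, so by irreducibility it is zero or bijective. Consequently the map $t\mapsto\sigma(t)(\alpha;v)$ is either zero or $\pm\xi_1\cdots\xi_{m-1}\hat g$ for an equivalence $g\colon\cc'\to\cc$.

The elements $\xi_iw_i$ span $E(M_i)$. So if $\hat g(t)\in K$ for all equivalences $g\colon\cc'\to\cc$, then $\sigma(t)\in\mathcal{N}$, and $t\in K'$ by \eqref{inclusion}. As $K'\neq T'_{1m}$, at least one equivalence exists. As $K$ is stable, $\hat g^{-1}K$ does not depend on $g$. Therefore $\hat g^{-1}K\subseteq K'$.
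\end{proof}

The two propositions combine to give the classification.

\begin{theorem}\label{main}
Let $H$ be a finite dimensional semisimple Hopf algebra over an algebraically closed field of characteristic zero, and let $d\geq2$. The minimal varieties of $H$-module PI-algebras of exponent $d$ are exactly the varieties $\VV(\cc,K)$, where $d(\cc)=d$ and $K$ is a maximal stable subbimodule. Two such pairs define the same variety if and only if they are equivalent.
\end{theorem}
\begin{proof}
Let $(\cc,K)$ and $(\cc',K')$ be two such pairs with $\VV(\cc',K')\subseteq\VV(\cc,K)$. Proposition \ref{comparison} gives $\hat g^{-1}K\subseteq K'$. Since $\hat g^{-1}K$ is maximal stable, equality holds. Thus the pairs are equivalent, and the varieties coincide by Lemma \ref{equivalent}. This proves the last assertion.

By Proposition \ref{extraction}, every variety of exponent $d$ contains one on our list, so every minimal variety is on the list. Conversely, a subvariety of $\VV(\cc,K)$ of exponent $d$ contains some $\VV(\cc',K')$ on the list, and therefore equals $\VV(\cc,K)$.
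\end{proof}

\begin{corollary}\label{projective}
For each chain, the maximal stable subbimodules have zero intersection and are parametrized by a finite disjoint union of projective spaces over $F$. The minimal varieties of exponent $d$ are also parametrized by such a union.
\end{corollary}
\begin{proof}
We may assume that $m\geq2$. Let $\mathcal{A}\subseteq\End_F(T_{1m})$ be generated by the actions of $B_1$, $B_m$ and $H$, the parity operator, and the $\hat g$ with $g$ in the group $\Gamma$ of equivalences $\cc\to\cc$. The stable subbimodules are the proper $\mathcal{A}$-submodules. We show that $T_{1m}$ is a semisimple $\mathcal{A}$-module.

Let $K$ be a submodule and let $p$ be a bimodule projection onto $K$. Consider the $g\in\Gamma$ for which $\alpha_i$ is conjugation by an even unit $u_i\in B_i^H$ and $\phi_i(v)=\lambda_iu_ivu_{i+1}^{-1}$, $\lambda_i\in F^\times$. They form a subgroup of finite index, by Lemma \ref{separable}, 3) and because $\phi_i$ is determined up to a scalar by $\alpha_i$, $\alpha_{i+1}$ and its parity. For such $g$ we have $\hat g(t)=\lambda u_1tu_m^{-1}$, so $\hat g$ commutes with $p$. Hence there are finitely many conjugates $\hat gp\hat g^{-1}$, $g\in\Gamma$. Their average is an $\mathcal{A}$-linear projection onto $K$.

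The maximal submodules of a semisimple module with multiplicities $n_1,\dots,n_r$ have zero intersection and form the set $\bigsqcup\mathbb{P}^{n_j-1}(F)$. Finally, there are finitely many chains with $d(\cc)=d$ up to equivalence, by Remark \ref{rigid} and Lemma \ref{separable}.
\end{proof}

For gradings we can decide when spaces of positive dimension occur.

\begin{theorem}\label{gradings}
Let $G$ be a finite group. If $G$ is abelian, there are finitely many minimal varieties of $G$-graded algebras of each exponent. Otherwise there are infinitely many of exponent $2|G|+3$ generated by finite dimensional algebras.
\end{theorem}
\begin{proof}
Let $G$ be abelian and fix a chain with $m\geq2$. Its members are graded by $G\times\mathbb{Z}_2$. By \cite{BSZ}, each $B_i$ is a matrix algebra, with homogeneous matrix units, over a twisted group algebra $D_i$ of a subgroup $G_i$ of $G\times\mathbb{Z}_2$. Cutting by the idempotents $e_{11}$ gives a chain of type $(D_1,\dots,D_m)$. Its even self-equivalences extend entrywise, and a subbimodule $K$ is determined by $e_{11}Ke_{11}$. So it suffices to show, when $B_i=D_i$, that only finitely many subspaces of $T_{1m}$ are preserved by all even self-equivalences.

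The ordinary tensor product $D_i\otimes D_{i+1}^{\mathrm{op}}$ is a twisted group algebra of $G_i\times G_{i+1}$. Its graded irreducible module $M_i$ is induced from an irreducible module over the neutral component, which is a twisted group algebra of $\{(s,s^{-1})\mid s\in G_i\cap G_{i+1}\}$. Irreducible projective representations of finite abelian groups are monomial. Hence $M_i$ is induced from a one dimensional module $Fv_i$, with $v_i$ homogeneous, over the twisted group algebra of a subgroup $N_i$ of that group.

Put $\overline G=(G_1\times\cdots\times G_m)/N_1\cdots N_{m-1}$. The space $T_{1m}$ is spanned by the products $b_1v_1b_2\cdots v_{m-1}b_m$ with the $b_i$ non-zero and homogeneous. Up to a non-zero scalar, such a product depends only on the class $\bar s$ of $(\deg b_1,\dots,\deg b_m)$ in $\overline G$. Each character $\chi$ of $\overline G$ defines an even self-equivalence that fixes the $v_i$ and multiplies this product by $\chi(\bar s)$. The common eigenspaces of these maps thus have dimension at most one, and an invariant subspace is a sum of some of them.

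Now let $G$ be non-abelian. Take the purely even chain of type $(F,FG,F,FG,F)$ in which all four bimodules are $FG$. Then $T_{15}=FG\otimes FG$, and its subbimodules are its graded subspaces. A self-equivalence acts by $s\otimes t\mapsto\lambda\chi(s)\chi'(t)\,s\otimes t$, where $\lambda\in F^\times$ and $\chi,\chi'$ are linear characters of $G$. It is therefore scalar on the span $N$ of the $s\otimes s^{-1}$ with $s\in[G,G]$, and it preserves the span $N'$ of the other basis tensors.

For each hyperplane $N_0$ of $N$, the subspace $K=N_0\oplus N'$ is maximal stable. Since $\dim N\geq2$, Theorem \ref{main} gives infinitely many distinct minimal varieties of exponent $2|G|+3$. The chain is even, so they are generated by the finite dimensional algebras $UT(\cc,K)$.
\end{proof}

\section{Products of $T$-ideals and minimal varieties with involution}

In this section we determine ideals of identities. For either structure, fix simple superalgebras $B_1,\dots,B_m$ and put $P_i=\I(E(B_i))$. Define linear maps
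$$\partial_j\colon\FF^+\longrightarrow\FF^+/P_1\otimes V\otimes\FF^+/P_2\otimes\cdots\otimes V\otimes\FF^+/P_j$$
as follows. A word in a basis of $V$ is sent to $\sum w_1\otimes x_1\otimes\cdots\otimes x_{j-1}\otimes w_j$, summed over its factorizations $w_1x_1w_2\cdots x_{j-1}w_j$ with letters $x_i$ and possibly empty words $w_i$. Lewin's theorem \cite{Lewin} states that, for any two ideals $P_1,P_2$ of a free associative algebra, $P_1\cap P_2\cap\ker\partial_2=P_1P_2$. We need the following consequence.

\begin{lemma}\label{lewin}
A $T$-ideal $I$ with $\partial_m(I)=0$ is contained in $P_1\cdots P_m$.
\end{lemma}
\begin{proof}
Let $\FF_r\subseteq\FF^+$ be the space of polynomials of degree at most $r$, with $\FF_{-1}=0$. We show by induction that $\ker\partial_j\subseteq P_1\cdots P_j+\FF_{j-2}$. This is clear for $j=1$.

Put $P=P_1\cdots P_j$ and $D=\FF^+/P_{j+1}$. Note that $\FF_{j-1}$ embeds in $\FF^+/P$. Let $\partial\colon\FF^+\to\FF^+/P\otimes V\otimes D$ be defined like $\partial_2$. If $\partial_{j+1}f=0$, the inductive hypothesis, applied to the part of each word before the last marked letter, gives $\partial f\in\FF_{j-2}\otimes V\otimes D$. The map $\delta(a\otimes x\otimes b)=ax\otimes b-a\otimes xb$ sends $\partial f$ to $f\otimes1-1\otimes f$. Hence $f\in P+\FF_{j-1}$.

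As $\partial_{j+1}$ kills $\FF_{j-1}$, we may assume that $f\in P$. Then $\delta\partial f=-1\otimes f$. Comparing the terms of highest degree in the left factor gives $\partial f=0$, and then $f\in P_{j+1}$. By Lewin's theorem $f\in PP_{j+1}$, which completes the induction.

All $T$-ideals are homogeneous. By what we proved, $I$ has no non-zero homogeneous element of degree $m-1$. Being an ideal, it has none of smaller degree, and the lemma follows.
\end{proof}

\begin{theorem}\label{factorization}
For an action of $H$, the product $P_1\cdots P_m$ is the intersection of the ideals of the minimal varieties of type $(B_1,\dots,B_m)$, $m\geq2$. In particular, the ideal of one of them equals $P_1\cdots P_m$ if and only if it is the only minimal variety of its type.
\end{theorem}
\begin{proof}
Call the intersection $I$. Triangularity gives $P_1\cdots P_m\subseteq I$. Let $f=f(x_1,\dots,x_n)\in I$. By Corollary \ref{projective}, for every chain $\cc$ of this type, all values of $f$ in $E(T(\cc))$ have zero $(1,m)$ entry. By complete reducibility this remains true if the $M_i$ are arbitrary bimodules.

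Take $M_i=B_i\otimes(Hx_1\oplus\cdots\oplus Hx_n)\otimes B_{i+1}$. Let $\varphi_i$ be evaluations of $x_1,\dots,x_n$ in $E(B_i)$ that involve disjoint sets of generators of $E$, extended by $1\mapsto1$. Give $x_k$ the value with diagonal entries $\varphi_i(x_k)$ and superdiagonal entries $1\otimes x_k\otimes1$. The vanishing of the $(1,m)$ entry says that $\varphi_1\otimes\mathrm{id}\otimes\cdots\otimes\varphi_m$ kills $\partial_mf$. The evaluations $\varphi_i$ separate the polynomials in $x_1,\dots,x_n$ modulo $P_i$. So $\partial_mf=0$, and Lemma \ref{lewin} applies.

The last assertion holds because one minimal variety cannot properly contain another of the same exponent.
\end{proof}

We conclude with involutions. The simple superalgebras with superinvolution are explicitly known \cite{Racine}. The case of finite basic rank of the next theorem is due to \cite{DL,DSinv}.

\begin{theorem}\label{involution}
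Over an algebraically closed field of characteristic zero, the minimal varieties of algebras with involution of exponent $d\geq2$ are exactly those whose ideal of identities is
$$P_1P_2\cdots P_m\cap P_m\cdots P_2P_1,\qquad P_i=\I(E(B_i)),$$
where $B_1,\dots,B_m$ are simple superalgebras with superinvolution and $\sum\dim B_i=d$. The variety determines the sequence $(B_1,\dots,B_m)$ up to isomorphism of its terms and reversal.
\end{theorem}
\begin{proof}
Denote this variety by $\VV(B_1,\dots,B_m)$. Let $A$ be a finite dimensional superalgebra with distinct simple components $B_1,\dots,B_m$ such that $B_1JB_2\cdots JB_m\neq0$. We claim that
\begin{equation}\label{contains}
\VV(B_1,\dots,B_m)\subseteq\V(E(A)).
\end{equation}
This is clear for $m=1$, so let $m\geq2$. All the ideals involved are $*$-invariant. By Lemma \ref{lewin}, it is therefore enough to prove that $\partial_mf=0$ for $f\in\I(E(A))$.

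As an ordinary superalgebra, $B_i$ is simple or is a sum $S\oplus S^*$ of two simple ones. Choose ordinary simple summands $S_i\subseteq B_i$, with units $\epsilon_i$, such that the spaces $M_i=\epsilon_iJ\epsilon_{i+1}$ have non-zero product. As $\varphi_i$ runs over the evaluations in $E(B_i)$, the kernels of the maps $\epsilon_i\varphi_i$ intersect in $P_i$. Indeed, if $B_i=S_i\oplus S_i^*$, then $\epsilon_i\varphi_i$ runs over all ordinary homomorphisms $\FF\to E(S_i)$. The same holds for the other summand, and $S_i^*\cong S_i$, since an ordinary simple superalgebra over $F$ is determined by its graded dimension.

Next, let $\nu=\sum s_1\otimes\cdots\otimes s_m\in S_1\otimes\cdots\otimes S_m$. We show that
\begin{equation}\label{nogpi}
\text{if $\sum s_1v_1s_2\cdots v_{m-1}s_m=0$ for all $v_i\in E(M_i)$, then $\nu=0$.}
\end{equation}
Apply Lemma \ref{absorption} with $H=F$, taking for $K$ the kernel of the multiplication $M\to A$. Here $\mathcal{M}(S_i)=\End_F(S_i)$ by Lemma \ref{density}. So the relation persists when $s_i$ is replaced by $\xi_i\beta_i(s_i)\epsilon_i$, where $\beta_i$ is a homogeneous functional and $\xi_i$ is $1$ or a new generator according to the parity of $\beta_i$. If $\nu\neq0$, suitable $\beta_i$ give $M_1\cdots M_{m-1}=0$, a contradiction.

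Now take evaluations $\varphi_i$ that involve disjoint finite sets of generators of $E$, and elements $v_{i,x}\in E(M_i)$ for $x\in X\cup X^*$. Evaluate $f$ at
$$x\longmapsto\sum_i\varphi_i(x)+\sum_i\big(v_{i,x}+(v_{i,x^*})^*\big)\qquad(x\in X).$$
The part of the value that is linear in each family $(v_{i,x})_x$ vanishes. Multiply it by $\epsilon_1$ on the left and by $\epsilon_m$ on the right. A surviving term passes from $B_1$ to $B_m$ in $m-1$ steps, so it contains elements of $E(M_1),\dots,E(M_{m-1})$ in this order, and none of their images under $*$. For each $i$, let only one $v_{i,x}$ be non-zero, and let it range over elements involving new generators. Then \eqref{nogpi} shows that $\epsilon_1\varphi_1\otimes\mathrm{id}\otimes\cdots\otimes\epsilon_m\varphi_m$ kills $\partial_mf$. Hence $\partial_mf=0$, and \eqref{contains} is proved.

We next construct a generator of $\VV(B_1,\dots,B_m)$. Let $T$ be the ordinary block triangular superalgebra formed, as in Section 5, from the $B_i$ and the bimodules $B_i\otimes B_{i+1}$. Let $t\mapsto\bar t$ be its projection onto $\bigoplus B_i$, and let $T^{\mathrm{sop}}$ be its opposite, formed with the sign rule. Put
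$$A=\{(t,t')\in T\times T^{\mathrm{sop}}\mid\overline{t'}=(\bar t\,)^*\},$$
with the exchange superinvolution. Its simple components are the $B_i$. The only orderings of all of them that give a non-zero product are $1,\dots,m$ and $m,\dots,1$.

The first coordinate of any value in $E(A)$ of a polynomial in $P_1\cdots P_m$ is zero. The second coordinate of a value of $f$ is the first coordinate of the corresponding value of $f^*$. Together with \eqref{contains}, this gives $\V(E(A))=\VV(B_1,\dots,B_m)$. In particular, this variety has exponent $\sum\dim B_i$.

By Theorem \ref{exp} and \eqref{contains}, every variety of exponent $d$ contains one on our list. If one variety on the list contains another of the same exponent, Proposition \ref{blocks}, applied to the generators just constructed, shows that the two sequences agree up to reversal. The two varieties are then equal, and the theorem follows.
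\end{proof}

Together with Remark \ref{rigid}, this has the following consequence.

\begin{corollary}
For each $d\geq2$ there are finitely many minimal varieties of algebras with involution of exponent $d$.
\end{corollary}

\end{document}
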